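\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\GCBA}{\operatorname{GCBA}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[A short proof of the wall singularity theorem]
{A short proof of \\ the wall singularity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nagano's wall singularity theorem for
locally compact, locally geodesically complete spaces with an upper
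curvature bound. The product chart along a wall is constructed from
the convexity of distance functions, the semicontinuity of angles,
and one minimization argument. The chart is bi-Lipschitz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A space with an upper curvature bound can branch along a
hypersurface, as the pages of a book do along the spine. Nagano
\cite{N} proved that if geodesics extend and one tangent space is
such a book, then so are some nearby open subsets of the space itself.
We give an elementary proof of this theorem.

\subsection{Motivations}

A metric space is $\GCBA$ if it is separable, locally compact,
locally geodesically complete, and locally $\CAT(\kappa)$ for some
$\kappa$. Lytchak and Nagano \cite{LN} developed the structure theory
of these spaces by means of strainer maps. Nagano, Shioya and
Yamaguchi \cite{NSY} described their local structure in dimension two.
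The codimension one singularities in arbitrary dimension are the
subject of \cite{N}, and they reappear in the recent work
\cite{CMMP} on orientability.

The argument in \cite{N} analyzes the fibers of a strainer map.
It uses their local contractibility and the finiteness of their
exceptional sets to show that they are trees. It uses gradient flows
and the convergence of lengths of DC curves to control their intrinsic
metrics, and an open map theorem of Lytchak to find a place where
each has only one vertex. Our aim is to construct a chart without
any of these tools.

\subsection{Wall singularity}

We adopt the terminology of \cite{N}. Let $X$ be a $\GCBA$ space,
and let $X^n$ be the set of points whose tangent space $T_xX$ has
dimension $n$. A point $x$ is \emph{$k$-regular} if $T_xX$ has
$\R^k$ as a direct factor, and \emph{$k$-singular} otherwise.
An \emph{$n$-wall point} is an $(n-1)$-regular, $n$-singular point.
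The sets of $k$-singular points and of $n$-wall points in $A\subset X$
are written $S_k(A)$ and $W_n(A)$. For an open set $U$, the set of its
non-manifold points is written $S(U)$. Finally, $T_l^1$ is the union
of $l$ rays with a common vertex $0$, with its length metric.

The following is \cite[Theorem 1.1]{N}, with the last sentence added.

\begin{thm}\label{thm:wall}
Let $X$ be a $\GCBA$ space, let $x\in W_n(X^n)$, and let $U$ be an
open neighborhood of $x$. There are a point $x_0\in W_n(X^n)$, as
close to $x$ as we wish, an open set $U_0\subset U$ with
$x_0\in S(U_0)$, and an integer $l_0\ge3$, such that $U_0$ is
homeomorphic to $\R^{n-1}\times T_{l_0}^1$ and
\[
0<\Haus^{n-1}(S(U_0))<\infty.
\]
In addition, $U_0$ is bi-Lipschitz homeomorphic to an open subset of
$\R^{n-1}\times T_{l_0}^1$.
\end{thm}

Whether the chart built in \cite{N} is bi-Lipschitz is left open
there. Our chart has a different second component.

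The characterization of codimension two regularity
\cite[Theorem 1.2]{N} follows at once. Here $\dim$ and
$\dim_{\mathrm H}$ are the topological and Hausdorff dimensions,
both equal to $-1$ for the empty set.

\begin{cor}\label{cor:codim}
Let $U$ be an open set in a $\GCBA$ space, all of whose non-empty
open subsets have dimension $n$. These conditions are equivalent:
\begin{enumerate}
\item $W_n(U)=\emptyset$;
\item no open subset of $U$ is homeomorphic to $\R^{n-1}\times T_l^1$
with $l\ge3$;
\item $\dim S_n(U)\le n-2$;
\item $\dim_{\mathrm H}S_n(U)\le n-2$;
\item $\dim S(U)\le n-2$;
\item $\dim_{\mathrm H}S(U)\le n-2$.
\end{enumerate}
\end{cor}

\subsection{Relaxed wall singularity}

In \cite{N}, Theorem \ref{thm:wall} is deduced from a version for
approximate splittings, \cite[Theorem 1.4]{N}. We do not need that
version, but our construction proves it too. Let $S_{n,\delta^*}(A)$
be the set of points of $A$ that are not $(n,\delta^*)$-regular, and
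$W_{n,\delta,\delta^*}(A)$ the set of $(n-1,\delta)$-regular points
among them. The definition of $(k,\delta)$-regularity is recalled in
Section \ref{sec:relaxed}.

\begin{thm}\label{thm:relaxed}
For each $n$ there are $0<\delta<\delta^*<1$ such that
Theorem \ref{thm:wall} holds with $W_{n,\delta,\delta^*}(X^n)$ in
place of $W_n(X^n)$, and with the further conclusion
$S(U_0)=S_{n,\delta^*}(U_0)$.
\end{thm}

\subsection{Sketch of the proof of the wall singularity theorem}

The tangent space at $x$ is $\R^{n-1}\times T_l^1$. Take distance
coordinates $\varphi$ along $\R^{n-1}$, and a point $q_j$ in the
direction of each ray of $T_l^1$. Put $f_j=d(q_j,\cdot)$.

\emph{Step} 1. At any point $y$ near $x$, the directions to the $q_j$
fall into $\nu(y)\ge2$ almost antipodal clusters. We move to a point
where $\nu$ takes its least value $l_0\ge3$. Near this point, $\nu$
takes only the values $2$ and $l_0$. The set $\{\nu=l_0\}$ will be
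the spine.

\emph{Step} 2. By the convexity of the $f_j$, a fiber of $\varphi$
contains at most one point of the spine. It does contain one: a
Fermat point, found by minimizing $f_1+f_2+f_3$ with a penalty for
leaving the fiber.

\emph{Step} 3. If $z$ is the spine point in the fiber of $y\ne z$,
then exactly one of the numbers $f_j(z)-f_j(y)$ is positive. Its index
and its value are the $T_{l_0}^1$-coordinate of $y$.

The plan of pairing distance coordinates with a tree coordinate
measured from the vertex of the fiber is Nagano's \cite{N}. Comparing
spaces of directions by extending geodesics is a technique of
\cite{LN}. Our minimization is a penalty argument in the style of
Ekeland \cite{E}, and part (2) of Lemma \ref{lem:min} is a variant of
the openness of distance maps in \cite{BGP,LN}. The simplification
comes from the minimal choice of $\nu$, the Fermat point, and the use
of $f_j$ in place of length in the fiber.

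\subsection{Outline of this paper}

Section \ref{sec:prelim} lists the known facts that we use.
Section \ref{sec:chart} constructs the chart from three conditions on
distance functions. Section \ref{sec:wall} verifies them at a wall
point and proves Theorem \ref{thm:wall} and Corollary \ref{cor:codim}.
Section \ref{sec:relaxed} is needed only for Theorem \ref{thm:relaxed}.

\section{Preliminaries}\label{sec:prelim}

The facts in the first two subsections are standard; see
\cite[Chapter II.3]{BH} and \cite[Sections 3--5]{LN}.

\subsection{Distance functions}

We write $U_s(y)$ and $B_s(y)$ for open and closed balls. Fix a point
$x$ of a $\GCBA$ space $X$, and $r>0$ such that $B_{10r}(x)$ is compact
and $\CAT(\kappa)$, with $100r<\pi/\sqrt\kappa$ if $\kappa>0$.
We work inside this ball, where geodesics are unique and the
functions $d_a=d(a,\cdot)$ are convex. Let $\partial B$ be the metric
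sphere of radius $r$ about $x$.

For $y\in U_r(x)$, the space of directions $\Sigma_y$ is a compact
$\CAT(1)$ space with the angle metric $\angle$. The direction at $y$
of the geodesic to $a$ is $a_y'$. Geodesics from $y$ extend to length
$r$ in both senses. Every $v\in\Sigma_y$ equals $a_y'$ for some $a$ with
$d(y,a)=r$, and has an \emph{antipode}, that is, a direction at
angle $\pi$ from $v$.

The first variation formula gives the directional derivative
$D_yd_a(v)=-\cos\angle(a_y',v)$. By convexity, for $y\ne a,z$,
\begin{equation}\label{eq:convex}
d_a(z)-d_a(y)\ge-\cos\angle(a_y',z_y')\,d(y,z).
\end{equation}

\subsection{Convergence of directions}

The angle $\angle(a_y',b_y')$ is upper semicontinuous in $(y,a,b)$
for $a,b\ne y$ \cite[II.3.3]{BH}. Let $y_k\to x$,
$v_k\in\Sigma_{y_k}$ and $v\in\Sigma_x$. We write $v_k\to v$ if
$v_k=(a_k)_{y_k}'$ and $v=a_x'$ for some points $a_k\to a\in\partial B$.
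By extension of geodesics and compactness, every sequence $v_k$ has a
convergent subsequence. For $v_k,w_k\in\Sigma_{y_k}$ we have
\begin{equation}\label{eq:usc}
v_k\to v,\ w_k\to w\quad\Longrightarrow\quad
\limsup_{k\to\infty}\angle(v_k,w_k)\le\angle(v,w).
\end{equation}

\subsection{Dimension and rectifiability}

The next result is \cite[Theorems 1.2, 1.6 and 1.3]{LN}. It plays no
part in the construction of the chart. In the proof of
Theorem \ref{thm:wall}, parts (1) and (2) serve only to identify the
tangent space at $x_0$, and part (3) is not used.

\begin{thm}[\cite{LN}]\label{thm:LN}
Let $X$ be a $\GCBA$ space.
\begin{enumerate}
\item A point lies in $X^n$ if and only if all sufficiently small
balls about it have dimension $n$.
\item For $k\ge1$, the set $S_k(X)$ is a countable union of
bi-Lipschitz images of compact subsets of $\R^{k-1}$.
\item A point with tangent space $\R^n$ is a manifold point.
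\end{enumerate}
\end{thm}

\section{Charts associated with frames}\label{sec:chart}

From now on $\varepsilon=1/20$ and $m=n-1\ge0$. We use the
$\ell^1$-norm $\|\cdot\|$ on $\R^m$ and $\R^l$, and we identify $T_l^1$
isometrically with the union of the non-negative coordinate half-axes
in $\R^l$. The standard basis of $\R^m$ is $e_1,\dots,e_m$.

\subsection{Frames}

Given points $p_1,\dots,p_m,q_1,\dots,q_l\in\partial B$, put
\[
\varphi=(d_{p_1},\dots,d_{p_m}),\qquad f_j=d_{q_j},\qquad
v_j(y)=(q_j)_y'.
\]

\begin{defn}
These points form a \emph{frame} on an open set $V\subset U_{r/2}(x)$
if the following three conditions hold at each $y\in V$.
\begin{itemize}
\item[(F1)] Each angle $\angle(v_i(y),v_j(y))$ is $<\varepsilon$ or
$>\pi-\varepsilon$, and the second case occurs.
\end{itemize}
Making an angle $<\varepsilon$ is then an equivalence relation on the
indices $1,\dots,l$. We call its classes the \emph{classes at $y$}.
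Their number is $\nu(y)\ge2$.
\begin{itemize}
\item[(F2)] We have $\|D_y\varphi(v_j(y))\|<\varepsilon$ for all $j$.
For each $e\in\{\pm e_1,\dots,\pm e_m\}$ there is $w\in\Sigma_y$ with
$\|D_y\varphi(w)-e\|<\varepsilon$.
\item[(F3)] For each $z\in V\setminus\{y\}$ with
$\varphi(z)=\varphi(y)$, there is a class $A(y,z)$ at $y$ such that
\[
f_j(z)-f_j(y)\ge\tfrac12d(y,z)\quad\text{for all }j\notin A(y,z).
\]
\end{itemize}
\end{defn}

\begin{rem}\label{rem:F3}
Given (F1), condition (F3) holds for $y,z$ as soon as
$\angle(z_y',v_h(y))<\varepsilon$ for some $h$. Indeed, for $j$ outside
the class of $h$ we have $\angle(z_y',v_j(y))>\pi-2\varepsilon$, and
\eqref{eq:convex} applies.
\end{rem}

This section is devoted to the following statement.

\begin{prop}\label{prop:chart}
Suppose that $V$ carries a frame and that $\nu\ge3$ somewhere in $V$.
Then there are $l_0\ge3$ and an open set $U_0\subset V$, homeomorphic to
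$\R^m\times T_{l_0}^1$ and bi-Lipschitz homeomorphic to an open subset
of it, such that
\[
S(U_0)=\{y\in U_0\mid\nu(y)\ge3\},\qquad 0<\Haus^m(S(U_0))<\infty.
\]
\end{prop}

We begin with a reduction. Among the points with $\nu\ge3$, choose
$z_0$ with $l_0=\nu(z_0)$ least. By the semicontinuity of angles,
indices that are equivalent at $z_0$ remain equivalent on a ball
$U_R(z_0)\subset V$. So on this ball $\nu\le l_0$, and by minimality
$\nu\in\{2,l_0\}$. Keep one index from each class at $z_0$ and discard
the others. Every class at every point of the ball keeps a member.
Hence we still have a frame there, with the same $\nu$, and we may
work under the following assumption.

\begin{assumption}\label{ass}
The ball $V=U_R(z_0)$ carries a frame with $l\ge3$, we have
$\nu(z_0)=l$, and $\nu$ takes only the values $2$ and $l$. We put
$Z=\{y\in V\mid\nu(y)=l\}$. At points of $Z$ all classes are singletons.
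\end{assumption}

\subsection{Fibers}

\begin{lem}\label{lem:fiber}
Under Assumption \ref{ass}, let $z\in Z$ and
$\Pi=V\cap\varphi^{-1}(\varphi(z))$. Define $\psi\colon\Pi\to\R^l$ by
$\psi_j(y)=\max\{f_j(z)-f_j(y),0\}$. Then $\Pi\cap Z=\{z\}$, the map
$\psi$ takes values in $T_l^1$, and
\begin{equation}\label{eq:fiber}
d(y,y')\le2\|\psi(y)-\psi(y')\|\quad\text{for all }y,y'\in\Pi.
\end{equation}
\end{lem}

\begin{proof}
For distinct $y,y'\in\Pi$ we have
\begin{equation}\label{eq:cover}
A(y,y')\cup A(y',y)=\{1,\dots,l\},
\end{equation}
since an index $j$ in neither class would give
$f_j(y)<f_j(y')<f_j(y)$.

Let $y\in\Pi\setminus\{z\}$. The class $A(z,y)$ consists of one index
$j=j(y)$. By \eqref{eq:cover}, $A(y,z)$ contains all the other
indices. It does not contain $j$, because $\nu(y)\ge2$. So the classes
at $y$ are $\{j\}$ and its complement, and $y\notin Z$. By (F3),
\[
f_j(z)-f_j(y)\ge\tfrac12d(y,z),\qquad f_i(z)-f_i(y)<0\quad(i\ne j).
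\]
Thus $\psi(y)$ lies on the $j$-th half-axis, and
$d(y,z)\le2\|\psi(y)\|$.

If one of $y,y'$ is $z$, or if $j(y)\ne j(y')$, then
$\|\psi(y)-\psi(y')\|=\|\psi(y)\|+\|\psi(y')\|$, and \eqref{eq:fiber}
follows from the triangle inequality. Suppose that $y\ne y'$ and
$j(y)=j(y')=j$. By \eqref{eq:cover}, the classes $A(y,y')$ and
$A(y',y)$ are not both $\{j\}$, so one of them omits $j$. Then (F3) gives
$\|\psi(y)-\psi(y')\|=|f_j(y)-f_j(y')|\ge\frac12d(y,y')$.
\end{proof}

\subsection{Minimization}

\begin{lem}\label{lem:min}
Under Assumption \ref{ass}, let $z\in U_{R/2}(z_0)$ and $u\in\R^m$.
\begin{enumerate}
\item If $z\in Z$ and $\rho:=32\|u-\varphi(z)\|<R/2$, then some
$y\in Z\cap B_\rho(z)$ satisfies $\varphi(y)=u$.
\item If $1\le j\le l$, $s\in\R$ and
$\rho:=32\|u-\varphi(z)\|+8|s-f_j(z)|<R/2$, then some $y\in B_\rho(z)$
satisfies $\varphi(y)=u$ and $f_j(y)=s$.
\end{enumerate}
\end{lem}

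\begin{proof}
In case (1), put $g=f_1+f_2+f_3$ and $b=0$. In case (2), put
$g=|f_j-s|$ and $b=g(z)$. In both cases $g$ is $3$-Lipschitz, and
\begin{equation}\label{eq:lower}
g\ge g(z)-b-\tfrac18d_z\quad\text{on }V.
\end{equation}
This is trivial in case (2). In case (1), let $y\ne z$ and
$\alpha_i=\angle(v_i(z),y_z')$. For $i\ne h$ we have
$\alpha_i+\alpha_h>\pi-\varepsilon$, so
$\cos\alpha_i+\cos\alpha_h\le\varepsilon$. Hence
$\cos\alpha_1+\cos\alpha_2+\cos\alpha_3\le3\varepsilon/2<1/8$, and
\eqref{eq:convex} gives \eqref{eq:lower}.

Let $y$ minimize the function
\[
H=g+4\|\varphi-u\|+\tfrac14d_z
\]
on the compact ball $B_{R/2}(z)\subset V$. From $H(y)\le H(z)$ and
\eqref{eq:lower} we get $d(y,z)\le\rho<R/2$. So $y$ is a local minimum
of $H$ in $V$.

If $\varphi(y)\ne u$, then (F2) provides a direction in which
$\|\varphi-u\|$ decreases at rate at least $1-\varepsilon$. Since
$4(1-\varepsilon)>3+\frac14$, the function $H$ decreases in this
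direction, which is impossible. Thus $\varphi(y)=u$.

In any direction $v_i(y)$, the last two terms of $H$ grow at total rate
at most $4\varepsilon+\frac14<\frac12$, again by (F2). Therefore
\begin{equation}\label{eq:critical}
D_yg(v_i(y))>-\tfrac12\quad\text{for all }i.
\end{equation}

In case (1), suppose $y\notin Z$. Then $\nu(y)=2$, so two of the
indices $1,2,3$ are equivalent at $y$, say $1$ and $2$. This gives
$D_yg(v_1(y))\le-1-\cos\varepsilon+1$, contrary to \eqref{eq:critical}.

In case (2), if $f_j(y)>s$, then $D_yg(v_j(y))=-1$. If $f_j(y)<s$, then
$D_yg(v_i(y))<-\cos\varepsilon$ for any $i$ outside the class of $j$.
Both contradict \eqref{eq:critical}.
\end{proof}

\subsection{Construction of the chart}

\begin{proof}[Proof of Proposition \ref{prop:chart}]
We work under Assumption \ref{ass}. Put
\[
D=\{u\in\R^m\mid\|u-\varphi(z_0)\|<R/200\},\qquad
V_0=V\cap\varphi^{-1}(D).
\]
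By Lemma \ref{lem:min}(1) with $z=z_0$, each $u\in D$ is the image of a
point $\sigma(u)\in Z\cap U_{R/6}(z_0)$. By Lemma \ref{lem:fiber}, this
is the only point of $Z$ over $u$. Applying Lemma \ref{lem:min}(1) with
$z=\sigma(u)$, we see that $\sigma$ is $32$-Lipschitz.

For $y\in V_0$ define
\[
\psi_j(y)=\max\{f_j(\sigma(\varphi(y)))-f_j(y),0\},\qquad
\Phi(y)=(\varphi(y),\psi(y)).
\]
The map $\psi$ is $L$-Lipschitz for some $L$, and on each fiber it is
the map of Lemma \ref{lem:fiber}. Hence $\Phi$ is an injective
Lipschitz map $V_0\to D\times T_l^1$, and $\psi^{-1}(0)=Z\cap V_0$.

The image of $\Phi$ contains
\[
\Omega=D\times\{\tau\in T_l^1\mid\|\tau\|<R/200\}.
\]
Indeed, $\Phi(\sigma(u))=(u,0)$. For $0<t<R/200$, Lemma
\ref{lem:min}(2) with $z=\sigma(u)$ and $s=f_j(z)-t$ gives a point $y$
with $\varphi(y)=u$ and $\psi_j(y)=t$.

Let $U_0$ be the open set $\Phi^{-1}(\Omega)$. By \eqref{eq:fiber}, each
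of its points is within $R/100$ of $\sigma(D)$, so
$U_0\subset U_{R/2}(z_0)$. Given $y,y'\in U_0$, Lemma \ref{lem:min}(2)
with $z=y$ and $s=f_j(y)$ gives $y''\in V_0$ with
$\varphi(y'')=\varphi(y')$ and $d(y,y'')\le32\|\varphi(y)-\varphi(y')\|$.
By \eqref{eq:fiber},
\begin{align*}
d(y,y')&\le d(y,y'')+2\|\psi(y'')-\psi(y')\|\\
&\le32(1+2L)\|\varphi(y)-\varphi(y')\|+2\|\psi(y)-\psi(y')\|.
\end{align*}
Thus $\Phi\colon U_0\to\Omega$ is a bi-Lipschitz homeomorphism.

Clearly $\Omega$ is homeomorphic to $\R^m\times T_l^1$. Its
non-manifold points are those of $D\times\{0\}$, where the local
homology in degree $m+1$ has rank $l-1\ge2$. So $S(U_0)=Z\cap U_0$.
This set is bi-Lipschitz homeomorphic to $D$, and therefore has
positive and finite $\Haus^m$-measure.
\end{proof}

\section{Frames at wall points}\label{sec:wall}

\subsection{Existence of frames}

Let $x\in W_n(X^n)$. Then $\Sigma_x$ is a spherical join
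$\Sph^{m-1}*Y$. Since $\dim T_xX=m+1$, the compact $\CAT(1)$ space $Y$
is non-empty and contains no arc. So it consists of points
$\xi_1,\dots,\xi_l$ at mutual distance $\pi$. We have $l\ne1$ because
antipodes exist, and $l\ne2$ because $x$ is $n$-singular.

Let $\pr\colon T_xX=\R^m\times T_l^1\to\R^m$ be the projection. For
$v\in\Sigma_x$ and $\theta\in\Sph^{m-1}$ we have
$\cos\angle(v,\theta)=\langle\pr v,\theta\rangle$. Antipodal directions
have opposite projections. Choose $p_i,q_j\in\partial B$ with
$(p_i)_x'=-e_i$ and $(q_j)_x'=\xi_j$. Then $D_x\varphi=\pr$.

\begin{lem}\label{lem:limit}
Let $y_k\to x$, and let $w_k\in\Sigma_{y_k}$ satisfy $w_k\to w$.
\begin{enumerate}
\item If $\theta_k\in\Sigma_{y_k}$ and $\theta_k\to\theta\in\Sph^{m-1}$,
then $\angle(w_k,\theta_k)\to\angle(w,\theta)$. In particular,
$D_{y_k}\varphi(w_k)\to\pr w$.
\item If $\pr w=0$, then $\angle(w_k,v_h(y_k))\to0$ for some $h$.
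\end{enumerate}
\end{lem}

\begin{proof}
For (1) we may pass to subsequences, and assume that antipodes
$\bar w_k$ of $w_k$ converge to some $\bar w$. By \eqref{eq:usc},
$\bar w$ is an antipode of $w$. Hence
\[
\angle(w,\theta)+\angle(\theta,\bar w)=\pi
\le\angle(w_k,\theta_k)+\angle(\theta_k,\bar w_k).
\]
By \eqref{eq:usc}, the upper limit of each summand on the right is at
most the corresponding summand on the left. So both converge to these
bounds. In (2) we have $w=\xi_h$ for some $h$, and \eqref{eq:usc} applies.
\end{proof}

\begin{lem}\label{lem:frame}
The points $p_i,q_j$ form a frame on every sufficiently small ball
about $x$, and $\nu(x)=l\ge3$.
\end{lem}

\begin{proof}
It suffices to verify each condition along a subsequence of an
arbitrary sequence $y_k\to x$, and for (F3) of an arbitrary sequence of
pairs $y_k,z_k\to x$. We pass to subsequences without further mention.

(F1). We may assume that all the limits
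$\alpha_{ij}=\lim\angle(v_i(y_k),v_j(y_k))$ exist. Antipodes of
$v_1(y_k)$ converge to an antipode of $\xi_1$, whose projection is $0$.
By Lemma \ref{lem:limit}(2), $\alpha_{1h}=\pi$ for some $h$.

It remains to exclude $0<\alpha_{ij}<\pi$. In that case choose
$\beta\in(0,\alpha_{ij})$ different from $\alpha_{i1},\dots,\alpha_{il}$.
Let $w_k$ be the point at distance $\beta$ from $v_i(y_k)$ on the
geodesic from $v_i(y_k)$ to $v_j(y_k)$ in $\Sigma_{y_k}$, and let
$w_k\to w$. Given $\theta\in\Sph^{m-1}$, choose $\theta_k\to\theta$.
By Lemma \ref{lem:limit}(1), the distances from $\theta_k$ to both ends
of the geodesic tend to $\pi/2$. Since $\alpha_{ij}<\pi$, the $\CAT(1)$
comparison gives
\[
\angle(w,\theta)=\lim\angle(w_k,\theta_k)\le\pi/2.
\]
As $\theta$ is arbitrary, $\pr w=0$. Lemma \ref{lem:limit}(2) now gives
$\beta=\alpha_{ih}$ for some $h$, a contradiction.

(F2). Apply Lemma \ref{lem:limit}(1) to $v_j(y_k)$, and to
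$a_{y_k}'$ for a fixed $a\in\partial B$ with $a_x'=e$.

(F3). Let $y_k\ne z_k$ and $\varphi(y_k)=\varphi(z_k)$. Extend the
geodesic $y_kz_k$ beyond $z_k$ to a point $a_k$ with $d(y_k,a_k)=r$, and
let $a_k\to a$. Both $(z_k)_{y_k}'=(a_k)_{y_k}'$ and $(a_k)_{z_k}'$
converge to $a_x'$. Each coordinate $\varphi_i$ is convex on the geodesic
and takes the same value at $y_k$ and $z_k$, so
\begin{equation}\label{eq:rolle}
D_{y_k}\varphi_i\bigl((a_k)_{y_k}'\bigr)\le0\le
D_{z_k}\varphi_i\bigl((a_k)_{z_k}'\bigr).
\end{equation}
By Lemma \ref{lem:limit}(1), $\pr a_x'=0$. Lemma \ref{lem:limit}(2) and
Remark \ref{rem:F3} give (F3).
\end{proof}

\subsection{Proof of the wall singularity theorem}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
By Lemma \ref{lem:frame}, Proposition \ref{prop:chart} applies to an
arbitrarily small ball $V\subset U$ about $x$. It yields $U_0\subset V$
and $l_0$. It remains to find a point of $W_n(X^n)$ in $S(U_0)$.

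Theorem \ref{thm:LN}(1) shows that $U_0\subset X^n$. At a point of
$S(U_0)$ we have $\nu\ge3$, so there are three directions with mutual
angles greater than $2\pi/3$. The sphere $\Sph^{n-1}$ contains no such
triple. Thus the tangent space, which has dimension $n$, is not $\R^n$,
and the point is $n$-singular. Finally,
$\Haus^{n-1}(S_{n-1}(X))=0$ by Theorem \ref{thm:LN}(2); for $n=1$ this
set is empty. Since $\Haus^{n-1}(S(U_0))>0$, some point
$x_0\in S(U_0)$ is $(n-1)$-regular.
\end{proof}

\begin{rem}
The proof gives $l_0\le l$. If $l=3$, we may take $z_0=x$, and hence
$x_0=x$. For $l\ge4$ one cannot in general take $x_0=x$; see the
examples from \cite{NSY} quoted in \cite[Remark 1.1]{N}.
\end{rem}

\subsection{Regularity of codimension two}

\begin{proof}[Proof of Corollary \ref{cor:codim}]
By Theorem \ref{thm:LN}(1) and (3), we have $U\subset X^n$ and
$S(U)\subset S_n(U)$. Condition (1) means $S_n(U)=S_{n-1}(U)$, which
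implies (4) by Theorem \ref{thm:LN}(2). The inclusion above and
$\dim\le\dim_{\mathrm H}$ give (4)$\Rightarrow$(3)$\Rightarrow$(5) and
(4)$\Rightarrow$(6)$\Rightarrow$(5). The non-manifold set of
$\R^{n-1}\times T_l^1$ has dimension $n-1$ for $l\ge3$, so (5) implies (2).
Theorem \ref{thm:wall} shows that (2) implies (1).
\end{proof}

\section{Frames at relaxed wall points}\label{sec:relaxed}

\subsection{Suspenders}

Following \cite{N} (compare \cite[Section 6]{LN}), tuples
$(\theta_i^+)_{i=1}^k$ and $(\theta_i^-)_{i=1}^k$ in $\Sigma_y$ are called
opposite \emph{$(k,\delta)$-suspenders} if
\[
\sup_{v\in\Sigma_y}\{\angle(\theta_i^+,v)+\angle(v,\theta_i^-)\}
<\pi+\delta,\qquad
\angle(\theta_i^\pm,\theta_j^\pm)<\frac\pi2+\delta\quad(i\ne j)
\]
for all choices of signs. If they exist, $y$ is
\emph{$(k,\delta)$-regular}. Applying the first inequality to $v$ and to
an antipode $\bar v$, and using the triangle inequality, we get
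\begin{equation}\label{eq:susp}
\begin{gathered}
|\angle(\theta_i^+,v)+\angle(v,\theta_i^-)-\pi|<\delta,\\
\pi\le\angle(v,\theta_i^\pm)+\angle(\theta_i^\pm,\bar v)<\pi+2\delta.
\end{gathered}
\end{equation}
Given such tuples, put $N(v)=\sum_i|\cos\angle(v,\theta_i^-)|$.
Let $\eta=\varepsilon/10$.

We use two more published facts. Kleiner's geometric dimension of a
space with an upper curvature bound exceeds that of each space of
directions by at least one, and equals the supremum of the topological
dimensions of compact subsets \cite[Theorem A]{K}. An upper bound on it
passes to ultralimits of $\CAT(1)$ spaces \cite[Lemma 11.1]{L}.
The following compactness argument is of the kind used in
\cite[Sections 4 and 8]{N}.

\begin{lem}\label{lem:susp}
There are $0<\delta<\delta^*<1$, depending only on $n$, such that
$20n\delta<\eta$ and the following hold for every space of directions
$\Sigma$ of a $\GCBA$ space with $\dim\Sigma\le m=n-1$.
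\begin{enumerate}
\item If $\Sigma$ has an $(n,\delta^*)$-suspender, then it has no three
points at mutual distances $>\pi-\varepsilon$.
\end{enumerate}
If $\Sigma$ has opposite $(m,\delta)$-suspenders, with associated
function $N$, then:
\begin{enumerate}
\setcounter{enumi}{1}
\item any two points with $N\le2\eta$ are at distance $<\varepsilon$ or
$>\pi-\varepsilon$;
\item if $N\le\eta/2$ somewhere and $\Sigma$ has no
$(n,\delta^*)$-suspender, then there are three points with $N<\eta/2$
at mutual distances $>\pi/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma_\infty$ be an ultralimit of such spaces having opposite
$(k,\delta_s)$-suspenders, with $\delta_s\to0$. It is $\CAT(1)$, of
dimension at most $m$, and each point has an antipode. By
\eqref{eq:susp}, each point lies on a geodesic of length $\pi$ between
the limits of $\theta_i^+$ and $\theta_i^-$. So the cone over
$\Sigma_\infty$ is a union of lines parallel to the line through these
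two directions, and it splits off this line \cite[II.2.14]{BH}.
The $k$ lines are orthogonal. Splitting them off in turn gives
$\Sigma_\infty=\Sph^{k-1}*Y$. By the dimension bound, $Y$ is empty if
$k=n$, and distinct points of $Y$ are at distance $\pi$ if $k=m$.

If (1) failed for arbitrarily small $\delta^*$, then $\Sph^{n-1}$ would
contain three points at mutual distances $\ge\pi-\varepsilon$. So we can
fix $\delta^*$ satisfying (1).

Suppose that (2) or (3) fails for arbitrarily small $\delta$, and take a
limit $\Sph^{m-1}*Y$ of counterexamples. Its points with $N\le2\eta$ lie
within $4\eta$ of $Y$. Two of them are therefore at distance $\le8\eta$
or $\ge\pi-8\eta$, which rules out the failure of (2). If (3) fails, then
$Y$ is non-empty, and it is not a single point because antipodes exist.
If $Y$ has two points, the limit is $\Sph^{n-1}$, and an orthonormal
basis lifts to $(n,\delta^*)$-suspenders in almost all the
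counterexamples. If $Y$ has at least three points, they lift to triples
as in (3). Both are contradictions.
\end{proof}

\subsection{Proof of the relaxed wall singularity theorem}

\begin{proof}[Proof of Theorem \ref{thm:relaxed}]
Take $\delta,\delta^*$ from Lemma \ref{lem:susp}, and let
$x\in W_{n,\delta,\delta^*}(X^n)$. By Theorem \ref{thm:LN}(1),
$\dim\Sigma_y\le m$ for $y$ near $x$. Choose $p_i^\pm\in\partial B$ whose
directions are opposite $(m,\delta)$-suspenders at $x$. By
\eqref{eq:usc}, the same is true at all $y$ near $x$. Put $p_i=p_i^-$,
so that $N=\|D_y\varphi\|$ on $\Sigma_y$. From \eqref{eq:usc} and the
first line of \eqref{eq:susp}, we obtain for $y_k\to x$ and $w_k\to w$
\begin{equation}\label{eq:relaxed}
\limsup_{k\to\infty}|D_{y_k}\varphi_i(w_k)-D_x\varphi_i(w)|\le2\delta.
\end{equation}

Suppose that $y_k\ne z_k$ tend to $x$ and $\varphi(y_k)=\varphi(z_k)$. By
\eqref{eq:rolle} and \eqref{eq:relaxed}, a subsequence of
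$(z_k)_{y_k}'$ converges to a direction $\xi$ with $N(\xi)\le2m\delta$.
Such sequences exist, since otherwise $\varphi$ would embed a compact
$n$-dimensional neighborhood of $x$ into $\R^m$. Hence the compact set
$\{N\le\eta\}\subset\Sigma_x$ is non-empty. Choose
$q_1,\dots,q_l\in\partial B$ whose directions form an $\eta$-net in it.
By \eqref{eq:usc} and \eqref{eq:relaxed}, the following hold for all
$y$ in a small ball $V\subset U$ about $x$:
\begin{itemize}
\item[(a)] $N(v_j(y))\le2\eta$ for all $j$;
\item[(b)] each $w\in\Sigma_y$ with $N(w)\le\eta/2$ is within $2\eta$ of
some $v_j(y)$, and so is $z_y'$ for each $z\in V\setminus\{y\}$ with
$\varphi(z)=\varphi(y)$;
\item[(c)] $\Sigma_y$ contains two antipodal directions with
$N\le\eta/2$.
\end{itemize}
For (c), fix $a\in\partial B$ with $a_x'=\xi$ as above, and take $a_y'$
and an antipode. By \eqref{eq:relaxed} and \eqref{eq:susp}, both have
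$N\le6m\delta+o(1)$ as $y\to x$.

Condition (F1) follows from (a)--(c) and Lemma \ref{lem:susp}(2).
Condition (F2) follows from (a) and the estimate
$\|D_y\varphi((p_i^\pm)_y')\mp e_i\|\le2m\delta$, a consequence of
\eqref{eq:susp} and the definition of suspenders. Condition (F3) follows
from (b) and Remark \ref{rem:F3}. So we have a frame on $V$.

If $\nu(y)\ge3$, then $y\in S_{n,\delta^*}(V)$ by
Lemma \ref{lem:susp}(1). The converse follows from (b), (c) and
Lemma \ref{lem:susp}(3). In particular $\nu(x)\ge3$, and
Proposition \ref{prop:chart} yields $U_0\subset V$ with
$S(U_0)=S_{n,\delta^*}(U_0)$. Every point of $U_0$ is
$(m,\delta)$-regular, and lies in $X^n$ by Theorem \ref{thm:LN}(1).
Any point of $S(U_0)$ can therefore serve as $x_0$.
\end{proof}

\begin{thebibliography}{CMMP}

\bibitem[BH]{BH}
M.~R. Bridson and A. Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. 319, Springer, 1999.

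\bibitem[BGP]{BGP}
Yu. Burago, M. Gromov and G. Perelman,
\emph{A.~D. Alexandrov spaces with curvature bounded below},
Russian Math. Surveys \textbf{47} (1992), no.~2, 1--58.

\bibitem[CMMP]{CMMP}
N. Cavallucci, D. Marti, A. Mondino and R. Perales,
\emph{Orientability of metric manifolds and metric spaces with
curvature bounds}, arXiv:2610.03968.

\bibitem[E]{E}
I. Ekeland, \emph{On the variational principle},
J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem[K]{K}
B. Kleiner,
\emph{The local structure of length spaces with curvature bounded above},
Math. Z. \textbf{231} (1999), 409--456.

\bibitem[L]{L}
A. Lytchak, \emph{Rigidity of spherical buildings and joins},
Geom. Funct. Anal. \textbf{15} (2005), 720--752.

\bibitem[LN]{LN}
A. Lytchak and K. Nagano,
\emph{Geodesically complete spaces with an upper curvature bound},
Geom. Funct. Anal. \textbf{29} (2019), 295--342.

\bibitem[N]{N}
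K. Nagano,
\emph{Wall singularity of spaces with an upper curvature bound},
arXiv:2601.22673.

\bibitem[NSY]{NSY}
K. Nagano, T. Shioya and T. Yamaguchi,
\emph{Two-dimensional metric spaces with curvature bounded above I},
arXiv:2102.00623.

\end{thebibliography}

\end{document}
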